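\documentclass[11pt,a4paper]{amsart}

\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,array,tikz}
\usetikzlibrary{arrows}
\usepackage[colorlinks=true,citecolor=cyan]{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\modd}{mod}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ida}{\mathfrak{a}}
\newcommand{\dtors}{d\text{-}\mathrm{tors}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Every finite lattice is a lattice of higher torsion classes}
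\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which lattices are lattices of higher torsion classes. Segovia (2026) showed that those of the higher Auslander and Nakayama algebras of type $\mathbf{A}$ are join-semidistributive, and asked whether this holds in general. We prove that, for each $d\geq 4$, every finite lattice is isomorphic to the lattice of all $d$-torsion classes of a $d$-cluster tilting subcategory over a representation-finite algebra. We also prove that the lattices of $d$-torsion classes of the $d$-cluster tilting subcategories of abelian length categories, with countably many indecomposable objects, are exactly the algebraic lattices with countably many compact elements. Both results come from a construction that glues copies of five explicit algebras and produces $d$-cluster tilting subcategories without simple modules.
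\end{abstract}

\maketitle

\section{Introduction}

The torsion classes of a finite-dimensional algebra form a lattice under inclusion, the best known example being the Tamari lattice. These lattices are very special. They are always semidistributive \cite{GM,DIRRT}, and the finite ones are congruence uniform and Hasse-regular \cite{DIRRT}. For instance, neither the chain with three elements nor the diamond $M_3$ is among them. In this article we determine which lattices appear when torsion classes are replaced by $d$-torsion classes, for any fixed $d\geq 4$. We prove that \emph{every finite lattice is the lattice of all $d$-torsion classes of a $d$-cluster tilting subcategory over a finite-dimensional algebra} (Theorem~\ref{thm:finite}). For abelian length categories and countably many indecomposable objects, we prove that \emph{the lattices that appear are exactly the algebraic lattices with countably many compact elements} (Theorem~\ref{thm:countable}). Our method does not cover $d=2$ and $d=3$.

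J\o{}rgensen \cite{Jor} introduced the $d$-torsion classes within the higher homological algebra of Iyama \cite{Iya07,Iya11}. They were later related to ordinary torsion classes \cite{AJST} and to silting complexes \cite{AHJ26}. August \emph{et al.} \cite{AHJ25} proved that they form a complete lattice, and gave an example that is neither semidistributive nor Hasse-regular. This raised the problem of finding what remains of the classical lattice theory. Much of it remains in type $\mathbf{A}$. Segovia \cite{Seg} proved that the lattices of the higher Auslander algebras are join-semidistributive, join-extremal, left modular and join-congruence uniform, and that those of the higher Nakayama algebras are quotients of them. B\o{}rve, J\o{}rgensen and Sand\o{}y \cite{BJS} then described the spine of the lattice for subcategories with finitely many indecomposables and no cycles. Whether join-semidistributivity always holds is asked in \cite[Question 5.6]{Seg}. Our results show that the answer is negative, and that no other restriction on finite lattices can take its place.

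We build our algebras by gluing smaller ones at nodes, in the sense of \cite{MV}. The use of gluing to produce $d$-cluster tilting subcategories is due to Vaso \cite{Vas21,Vas20}. Three of our five building blocks are the local shapes that appear in his work on radical square zero algebras \cite{Vas23}. The main difficulty is that we prescribe the whole lattice, so no module may generate an unwanted $d$-torsion class. This excludes the most direct kind of gluing, along simple modules of the subcategory, because these usually generate atoms (Remark~\ref{rem:simple}). The two other building blocks are designed to impose a relation between $p$, $q$ and $p\vee q$ without creating any further element.

Section~\ref{sec:background} collects what we need on algebraic lattices, on higher Auslander--Reiten translations and on higher torsion classes. In Section~\ref{sec:networks} we define the building blocks (Section~\ref{sec:pieces}), compute their syzygies (Section~\ref{sec:runs}), and prove that gluing them gives a $d$-cluster tilting subcategory (Section~\ref{sec:gluing}). In Section~\ref{sec:realization} we attach such a gluing to a lattice, compute its $d$-torsion classes and deduce the main results. Section~\ref{sec:open} contains some open questions.

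\section{Background}\label{sec:background}

\subsection{Algebraic lattices}\label{sec:lattices}

Let $L$ be a complete lattice with minimum $\hat 0$. An element $p\in L$ is \emph{compact} if $p\leq\bigvee E$ implies $p\leq \bigvee E'$ for some finite $E'\subseteq E$. The lattice $L$ is \emph{algebraic} if each element is a join of compact elements. We denote by $C(L)$ the set of compact elements different from $\hat 0$. It is closed under binary joins. A finite lattice is algebraic, and then $C(L)=L\setminus\{\hat 0\}$.

An \emph{ideal} of $C(L)$ is a subset $\ida\subseteq C(L)$, possibly empty, such that for all $p,q\in C(L)$ we have $p\vee q\in\ida$ if and only if $p\in\ida$ and $q\in\ida$. The following result is standard, see \cite{Gra}.

\begin{lemma}\label{lem:ideals}
If $L$ is algebraic, then $x\mapsto\{p\in C(L)\mid p\leq x\}$ is an isomorphism from $L$ to the poset of ideals of $C(L)$ ordered by inclusion.
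\end{lemma}

\subsection{Higher Auslander--Reiten translations}

Let $\mathbb{K}$ be a field, let $D=\Hom_{\mathbb K}(-,\mathbb K)$ and let $d\geq 2$. Our bound quivers are countable, each vertex meets finitely many arrows, and all paths of length three are zero. For such a bound quiver $A$, the category $\modd A$ of finite-dimensional representations is an abelian length category with enough projectives and injectives. We call its objects modules, and we identify a finite bound quiver with its algebra.

We write $S_y$, $P_y$ and $I_y$ for the simple, projective and injective modules at a vertex $y$, where $P_y$ is spanned by the paths starting at $y$. A path from $y$ to $z$ induces maps $P_z\to P_y$ and $I_z\to I_y$. The Nakayama functor $\nu$ sends the first map to the second, and $\Hom(N,\nu P)\cong D\Hom(P,N)$ for $P$ projective.

The kernel of a projective cover of $N$ is denoted by $\Omega N$. If $Q_1\to Q_0$ is a minimal projective presentation of $N$, then $\tau N$ is the kernel of $\nu Q_1\to\nu Q_0$. Up to isomorphism, $\tau$ is a bijection from the non-projective to the non-injective indecomposable modules. We let $\tau_d=\tau\Omega^{d-1}$.

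We call a module $Z$ \emph{admissible} if it is indecomposable, non-projective, and $\Ext^i(Z,P)=0$ for all projective modules $P$ and all $0<i<d$. The next lemma is known for finite-dimensional algebras \cite{Iya07,Vas19}. We include a proof because our quivers may be infinite.

\begin{lemma}\label{lem:admissible}
Let $Z$ and $Z'$ be admissible.
\begin{enumerate}
\item For $0\leq i<d$, the module $\Omega^iZ$ is indecomposable and non-projective. Thus $\tau_dZ$ is indecomposable and non-injective, and $\Ext^i(Z,\Omega^iZ)\neq0$ for $0<i<d$.
\item If $\Omega^iZ\cong\Omega^jZ'$ with $0\leq i\leq j<d$, then $Z\cong\Omega^{j-i}Z'$. In particular, $\tau_dZ\cong\tau_dZ'$ implies $Z\cong Z'$.
\item For every module $N$ and $0<i<d$, we have $\Ext^{d-i}(N,\tau_dZ)\cong D\Ext^i(Z,N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be indecomposable and non-projective, with $\Ext^1(N,P)=0$ for all projective $P$, and let $Q\to N$ be a projective cover. Every map from $\Omega N$ to a projective module extends to $Q$. The algebra of endomorphisms of $Q$ that preserve $\Omega N$ maps onto $\End(N)$ with nilpotent kernel, so it is local. It also maps onto $\End(\Omega N)$, so $\Omega N$ is indecomposable. It is not projective, since $\Omega N\to Q$ does not split. The inclusion $\Omega N\to Q$ is a left approximation by projective modules, and it is left minimal because $N$ has no non-zero projective summand. Thus $\Omega N$ determines $N$. Statements (1) and (2) follow by induction.

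Let $Q_\bullet$ be a minimal projective resolution of $Z$. The homology of $\nu Q_\bullet$ in degree $i$, evaluated at a vertex $y$, is $D\Ext^i(Z,P_y)$. Thus $0\to\tau_dZ\to\nu Q_d\to\cdots\to\nu Q_0$ is the beginning of an injective resolution. Applying $\Hom(N,-)$ gives (3).
\end{proof}

\subsection{Higher torsion classes}

Let $\mathcal A$ be an essentially small abelian length category. Subcategories are full and closed under isomorphisms, finite direct sums and direct summands. For a subcategory $\M$, let $\M^\perp$ be the subcategory of objects $N$ with $\Ext^i(\M,N)=0$ for all $0<i<d$, and define ${}^\perp\M$ dually. Then $\M$ is \emph{$d$-cluster tilting} if it is functorially finite, generating and cogenerating, and $\M=\M^\perp={}^\perp\M$. In this case, by \cite[Proposition 3.17]{Jas}, every $F\in\mathcal A$ has an exact sequence
\begin{equation}\label{eq:cores}
0\to F\to X^1\to\cdots\to X^d\to0\qquad\text{with } X^1,\dots,X^d\in\M.
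\end{equation}

\begin{definition}[\cite{Jor}]
Let $\M$ be $d$-cluster tilting. A subcategory $\U\subseteq\M$ is a \emph{$d$-torsion class} if each $M\in\M$ has a subobject $U_M\in\U$ and a sequence \eqref{eq:cores} for $F=M/U_M$ such that $0\to\Hom(U,X^1)\to\cdots\to\Hom(U,X^d)\to0$ is exact for every $U\in\U$.
\end{definition}

By \cite[Theorem 1.2]{AHJ25}, the $d$-torsion classes ordered by inclusion form a complete lattice whose meet is the intersection. We denote it by $\dtors\,\M$.

For $\U\subseteq\M$ and $M\in\M$, let $t_\U M$ be the sum of the images of all maps from objects of $\U$ to $M$. We will use the following variant of \cite[Theorem 1.1]{AJST}.

\begin{lemma}\label{lem:criterion}
A subcategory $\U\subseteq\M$ is a $d$-torsion class if and only if $t_\U M\in\U$ and $\Ext^{d-1}(\U,M/t_\U M)=0$ for every indecomposable $M\in\M$.
\end{lemma}

\begin{proof}
For $U\in\M$ and a sequence \eqref{eq:cores}, dimension shifting shows that the cohomology groups of $\Hom(U,X^\bullet)$ are the $\Ext^i(U,F)$ for $0\leq i<d$. Thus $\U$ is a $d$-torsion class if and only if each $M$ has a subobject $U_M\in\U$ with $\Ext^i(\U,M/U_M)=0$ for $0\leq i<d$. The condition for $i=0$ forces $U_M=t_\U M$. Conversely, if $t_\U M\in\U$, then the conditions for $0\leq i\leq d-2$ follow from the long exact sequence of $\Ext$. Finally, $t_\U$ commutes with finite direct sums.
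\end{proof}

\begin{remark}\label{rem:simple}
If $S\in\M$ is simple and $\Ext^d(S,S)=0$, then Lemma~\ref{lem:criterion} shows that $\add S$ is a $d$-torsion class. It is then an atom of $\dtors\,\M$.
\end{remark}

\begin{proposition}\label{prop:algebraic}
The lattice $\dtors\,\M$ is algebraic. Its compact elements are the $d$-torsion classes generated by one object.
\end{proposition}

\begin{proof}
Let $\U$ be the union of a directed family of $d$-torsion classes $\U_i$, and let $M\in\M$. Since $M$ has finite length, $t_\U M=t_{\U_i}M$ for all large $i$. Any object of $\U$ lies in $\U_i$ for all large $i$. Thus $\U$ is a $d$-torsion class by Lemma~\ref{lem:criterion}. It follows that the $d$-torsion class generated by one object is compact. Every $d$-torsion class is a directed union of such classes, which gives both statements.
\end{proof}

\section{Networks and their $d$-cluster tilting subcategories}\label{sec:networks}

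From now on, we fix $d\geq4$.

\subsection{Definition of the pieces}\label{sec:pieces}

See Figure~\ref{fig:pieces} for an illustration of the following definition.

\begin{definition}\label{def:pieces}
A \emph{piece} is one of the five bound quivers below. For each of them we list some paths of length two. The relations say that two listed paths with the same endpoints are equal, and that all other paths of length at least two are zero.
\begin{enumerate}
\item The \emph{arrow} $\mathsf A$ is $e\to s$, the \emph{fork} $\mathsf F$ is $e_1\to s\leftarrow e_2$, and the \emph{junction} $\mathsf J$ is $s_1\leftarrow e\to s_2$.
\item The \emph{triangle} $\mathsf T$ has vertices $\alpha$, $\beta$ and $(i,j)$ for $0\leq j\leq i\leq d$. It has arrows $(0,0)\to\alpha$ and $(0,0)\to\beta$. For each $(i,j)\neq(d,1)$ it also has arrows $(i,j)\to(i-1,j)$ and $(i,j)\to(i,j-1)$, whenever the target is a vertex. The listed paths are $(1,0)\to(0,0)\to\beta$ and all paths from a vertex $(i,j)$ to $(i-1,j-1)$.
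\item Let $m=\lceil 3d/2\rceil$. The \emph{valve} $\mathsf V$ has vertices $0,1,\dots,m,a,b,c,h,x$ and arrows
\[
m\to m-1\to\cdots\to0,\qquad 3\to c\to1,\qquad x\to c\to a,\qquad 1\to b,\qquad 4\to h.
\]
If $d$ is even, it has one more vertex $w$ and an arrow $w\to m-1$. The listed paths are $3\to c\to 1$, $x\to c\to a$, and $i\to i-1\to i-2$ for $2\leq i\leq m$.
\end{enumerate}
\end{definition}

When $d$ is odd, anything involving $w$ is to be ignored. The triangle is the $(d-1)$-Auslander algebra of type $\mathbf A_3$ \cite{Iya11}, modified near two of its corners.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95,>=latex,every node/.style={font=\small,inner sep=2pt}]
\foreach \i in {0,...,4}{\foreach \j in {0,...,\i}{\node (v\i\j) at (\i,\j) {$\i\j$};}}
\node (al) at (-1,0) {$\alpha$};
\node (be) at (0,-1) {$\beta$};
\foreach \s/\t in {10/00,20/10,30/20,40/30,21/11,31/21,32/22,42/32,43/33,11/10,21/20,22/21,31/30,32/31,33/32,42/41,43/42,44/43}{\draw[->] (v\s)--(v\t);}
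\draw[->] (v00)--(al);
\draw[->] (v00)--(be);
\begin{scope}[xshift=6.5cm,yshift=1cm]
\foreach \i in {0,...,6}{\node (u\i) at (\i,0) {$\i$};}
\node (ub) at (0,-1) {$b$};
\node (uc) at (2,1) {$c$};
\node (ua) at (1,2) {$a$};
\node (ux) at (3,2) {$x$};
\node (uh) at (3,-1) {$h$};
\node (uw) at (6,1) {$w$};
\foreach \s/\t in {6/5,5/4,4/3,3/2,2/1,1/0,1/b,3/c,c/1,x/c,c/a,4/h,w/5}{\draw[->] (u\s)--(u\t);}
\end{scope}
\end{tikzpicture}
\caption{The quivers of the triangle (left) and of the valve (right) for $d=4$.}
\label{fig:pieces}
\end{figure}

We call the sinks of a piece its \emph{inputs} and the sources its \emph{outputs}, because membership in a $d$-torsion class will propagate against the arrows. The triangle has inputs $\alpha,\beta,(d,1)$ and outputs $(d,0),(d,d)$. The valve has inputs $0,a,b,h$ and outputs $x,m,w$.

In each piece we can give the vertices integer \emph{levels} so that every arrow lowers the level by one. For instance, $(i,j)$ has level $i+j$ in $\mathsf T$, and $i$ has level $i$ in $\mathsf V$.

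We denote by $[y_1,\dots,y_r]$ the module that has $\mathbb K$ at the vertices $y_1,\dots,y_r$, zero elsewhere, and the identity on all arrows between these vertices. In the triangle we use the notation
\begin{gather*}
H_{i,j}=[(i,j),(i-1,j)],\qquad C_{i,j}=[(i,j),(i,j-1)],\qquad N_i=[(i,1),(i+1,0),(i,0)],\\
X=C_{d-1,1},\qquad Y=[(0,0),\beta].
\end{gather*}

\begin{definition}
The \emph{members} of a piece are its indecomposable projective modules and its indecomposable injective modules, except the simple ones. The triangle has two more members, $X$ and $Y$.
\end{definition}

Table~\ref{tab:members} gives the members that are not projective-injective. The remaining ones are $P_e=I_s$ in $\mathsf A$; the module $P_{1,0}=I_\beta$ and the $P_{i,j}=I_{i-1,j-1}$ with $j\geq1$ and $(i,j)\notin\{(d,1),(d,2)\}$ in $\mathsf T$; and the module $P_x=I_a$ and the $P_i=I_{i-2}$ with $2\leq i\leq m$ and $i\neq4$ in $\mathsf V$.

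\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|l}
 & non-injective members & non-projective members\\ \hline
$\mathsf F$ & $P_{e_1}$, \ $P_{e_2}$ & $I_s$\\ \hline
$\mathsf J$ & $P_e$ & $I_{s_1}$, \ $I_{s_2}$\\ \hline
$\mathsf T$ & $X$, \ $Y$, \ $P_{0,0}=[(0,0),\alpha,\beta]$ & $X$, \ $Y$, \ $I_\alpha=[(0,0),\alpha]$, \ $I_{d-1,0}=N_{d-1}$\\
 & $P_{i,0}=H_{i,0}$ \ $(2\leq i\leq d)$ & $I_{d,j-1}=C_{d,j}$ \ $(2\leq j\leq d)$\\
 & $P_{d,2}=[(d,2),(d,1),(d-1,2),(d-1,1)]$ & $I_{d-1,1}=[(d,2),(d-1,2),(d-1,1)]$\\ \hline
$\mathsf V$ & $P_1=[1,0,b]$, \ $P_c=[c,1,a]$ & $I_b=[1,b]$, \ $I_c=[x,3,c]$, \ $I_2=[4,3,2]$\\
 & $P_4=[4,3,2,h]$, \ $P_w=[w,m-1]$ & $I_h=[4,h]$, \ $I_{m-1}=[m,w,m-1]$
\end{tabular}
\medskip
\caption{The members that are not projective-injective.}
\label{tab:members}
\end{table}

\subsection{Syzygies in the pieces}\label{sec:runs}

A \emph{run} of length $r$ in a piece is a sequence $Z_0,\dots,Z_r$ of indecomposable modules such that, for $1\leq i\leq r$, we have $Z_i\cong\Omega Z_{i-1}$ and $\Ext^1(Z_{i-1},P)=0$ for every projective member $P$. Table~\ref{tab:runs} contains rows of three kinds.
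\begin{itemize}
\item An \emph{input row} goes from a member to the simple module at an input $s$. We denote its length by $\delta(s)$.
\item An \emph{output row} starts with the simple module at an output $e$. We denote its length by $\delta(e)-1$.
\item An \emph{inner row} starts with a member and has length $d-1$.
\end{itemize}
Each input and each output of $\mathsf F$, $\mathsf J$, $\mathsf T$ and $\mathsf V$ has exactly one row, and $1\leq\delta\leq d-1$. Each non-projective member starts exactly one row. Each non-injective member appears exactly once in the last column.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|l|l|c|c}
 & kind & $Z_0,\dots,Z_r$ & $\delta$ & $\tau Z_r$\\ \hline
$\mathsf F$ & input & $I_s,\ S_s$ & $1$ & \\
 & output & $S_{e_i}$ \quad $(i=1,2)$ & $1$ & $P_{e_{3-i}}$\\ \hline
$\mathsf J$ & input & $I_{s_{3-i}},\ S_{s_i}$ \quad $(i=1,2)$ & $1$ & \\
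 & output & $S_e$ & $1$ & $P_e$\\ \hline
$\mathsf T$ & input & $Y,\ S_\alpha$ & $1$ & \\
 & input & $I_\alpha,\ S_\beta$ & $1$ & \\
 & input & $I_{d-1,1},\ S_{d,1}$ & $1$ & \\
 & inner & $X=C_{d-1,1},\ C_{d-2,1},\dots,C_{1,1},\ S_{0,0}$ & & $P_{0,0}$\\
 & inner & $N_{d-1},\ N_{d-2},\dots,N_1,\ H_{1,0}$ & & $Y$\\
 & inner & $C_{d,2},\dots,C_{2,2},\ S_{1,1}$ & & $P_{2,0}$\\
 & inner & $C_{d,j},\dots,C_{j,j},\ S_{j-1,j-1},\ H_{j-1,j-2},\dots,H_{j-1,1}$ \quad $(3\leq j\leq d)$ & & $P_{j,0}$\\
 & output & $S_{d,0}$ & $1$ & $X$\\
 & output & $S_{d,d},\ H_{d,d-1},\dots,H_{d,2}$ & $d-1$ & $P_{d,2}$\\ \hline
$\mathsf V$ & input & $I_b,\ S_0$ & $1$ & \\
 & input & $I_2,\ S_h$ & $1$ & \\
 & input & $I_h,\ [3,2],\ [c,1],\ S_a$ & $3$ & \\
 & input & $I_c,\ [c,2,a,1],\ [1,0],\ S_b$ & $3$ & \\
 & output & $S_x,\ [c,a],\ S_1$ & $3$ & $P_1$\\ \cline{2-5}
$d$ odd & inner & $I_{m-1}=[m,m-1],\ S_{m-2},\dots,[5,4],\ S_3,\ [c,2,1]$ & & $P_c$\\
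 & output & $S_m,\ [m-1,m-2],\dots,S_5,\ [4,3]$ & $d-1$ & $P_4$\\ \cline{2-5}
$d$ even & inner & $I_{m-1},\ [m-1,m-2],\ S_{m-3},\dots,[5,4],\ S_3,\ [c,2,1]$ & & $P_c$\\
 & output & $S_w,\ S_{m-1},\ [m-2,m-3],\dots,S_5,\ [4,3]$ & $d-1$ & $P_4$\\
 & output & $S_m$ & $1$ & $P_w$
\end{tabular}
\medskip
\caption{The runs. In the valve, the dots stand for the successive pairs $[n,n-1],S_{n-2}$ or $S_n,[n-1,n-2]$, where $n$ decreases by steps of three down to $5$. There are $\lfloor (d-1)/2\rfloor$ such pairs in each of these rows.}
\label{tab:runs}
\end{table}

\begin{lemma}\label{lem:runs}
Every row of Table~\ref{tab:runs} is a run. For the inner and output rows, $\tau Z_r$ is the module in the last column.
\end{lemma}

\begin{proof}
The syzygies are read off from the projective modules. The only terms $Z_i$ with $i<r$ whose top is not simple are $I_s$, $N_k$, $I_c$, $[c,2,a,1]$ and, for $d$ even, $I_{m-1}$. Their projective covers are respectively $P_{e_1}\oplus P_{e_2}$, $P_{k,1}\oplus P_{k+1,0}$, $P_x\oplus P_3$, $P_c\oplus P_2$ and $P_m\oplus P_w$, and the kernels are those in the table.

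Next, let $i\geq1$, let $Q$ be the projective cover of $Z_{i-1}$, and let $P$ be a projective member. We must show that each non-zero map $f:Z_i\to P$ extends to $Q$. We may assume that $P$ is not injective, so it appears in Table~\ref{tab:members}. Since $Z_i$ is indecomposable and different from $P$, the image of $f$ lies in the radical of $P$. This radical is semisimple, except for the summand $C_{d-1,2}$ when $P=P_{d,2}$ and the summand $[3,2]$ when $P=P_4$. Comparing with the tops of the terms in Table~\ref{tab:runs}, we find that $f$ is, up to a scalar, the inclusion of the simple module at an input, or one of
\begin{gather*}
N_k\to P_{k+2,0},\qquad H_{1,0}\to P_{2,0},\qquad C_{d-1,2}\to P_{d,2},\qquad [1,0]\to P_c,\qquad S_1\to P_c,\\
[3,2]\to P_4,\qquad [m-1,m-2]\to P_w,\qquad S_{m-1}\to P_w,
\end{gather*}
or one of
\[
H_{d-1,1}\to P_{d,2},\qquad [c,2,a,1]\to P_4,\qquad [c,2,1]\to P_4.
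\]
All these maps except the last three are components of the inclusion $Z_i\to Q$. The first of the last three extends to the map $P_{d-1,2}\to P_{d,2}$ induced by an arrow. The other two factor through the summand $P_3$ of $Q$, by the map $P_3\to P_4$ induced by an arrow.

It remains to compute $\tau Z_r$. The modules $S_e$ in $\mathsf J$, $S_{0,0}$, $H_{d,2}$, $S_1$ and $[4,3]$ have the form $P_y/\soc P_y$, with $y=e$, $(0,0)$, $(d,2)$, $1$ and $4$ respectively. Writing $\soc P_y=S_z\oplus S_{z'}$, the translate is the kernel of $I_z\oplus I_{z'}\to I_y$. In each of the five cases the images of $I_z$ and $I_{z'}$ meet in $S_y$, and the kernel is $P_y$. For the other rows we have
\begin{align*}
\tau S_{e_i}&=\ker(I_s\to I_{e_i})=P_{e_{3-i}}, & \tau H_{1,0}&=\ker(I_\beta\to I_{1,0})=Y,\\
\tau S_{1,1}&=\ker(I_{1,0}\to I_{1,1})=P_{2,0}, & \tau H_{j-1,1}&=\ker(I_{j-1,0}\to I_{j-1,1})=P_{j,0},\\
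\tau S_{d,0}&=\ker(I_{d-1,0}\to I_{d,0})=X, & \tau[c,2,1]&=\ker(I_1\oplus I_a\to I_c\oplus I_2)=P_c,
\end{align*}
and $\tau S_m=\ker(I_{m-1}\to I_m)=P_w$ for $d$ even.
\end{proof}

\subsection{Gluing the pieces}\label{sec:gluing}

\begin{definition}\label{def:network}
A \emph{network} is a countable family of forks, junctions, triangles and valves, together with a bijection matching their outputs with their inputs. We require that a matched output $e$ and input $s$ lie in different pieces of the family and satisfy $\delta(e)+\delta(s)\leq d$.

The bound quiver $A$ of the network is obtained from the disjoint union of the pieces as follows. For each matched pair we add a directed path from $s$ to $e$ with $d-\delta(e)-\delta(s)$ arrows, called a \emph{wire}. If this number is zero, we identify $s$ and $e$. The vertices of the wires are the \emph{ports}. We keep the relations of the pieces, and every path of length two whose middle vertex is a port is zero.
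\end{definition}

We regard each arrow of a wire as a piece $\mathsf A$. Then each arrow of $A$ lies in exactly one piece, and each port is an input of exactly one piece and an output of exactly one other piece. Modules over a piece are $A$-modules.

We denote by $\M$ the additive hull of the members of all the pieces. The indecomposable projective $A$-modules are the projective members, and the indecomposable injective $A$-modules are the injective members.

\begin{lemma}\label{lem:local}
Let $N$ be an indecomposable $A$-module.
\begin{enumerate}
\item There is a unique piece $B$ such that $N$ is a $B$-module and is not the simple module at an input of $B$.
\item The projective cover of $N$, and the modules $\Omega N$ and $\tau N$, are the same over $A$ and over $B$.
\item If $P$ is a member of another piece, then $\Hom(\Omega N,P)=0$, and so $\Ext^1(N,P)=0$.
\end{enumerate}
\end{lemma}

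\begin{proof}
At each port $y$, write $N_y=N'_y\oplus N''_y$, where $N'_y$ is the sum of the images of the arrows ending at $y$. The arrows starting at $y$ vanish on $N'_y$. We assign $N'_y$ to the piece where $y$ is an input and $N''_y$ to the piece where it is an output. This decomposes $N$ as a direct sum of modules over the pieces, which proves (1).

Let $Q_1\to Q_0$ be a minimal projective presentation of $N$ over $B$. The top of $Q_0$ contains no input, so $Q_0$ is projective over $A$. This proves (2) for the cover and for $\Omega N$. The module $\Omega N$ lies in the radical of $Q_0$, so it vanishes at the outputs of $B$. Hence passing from $B$ to $A$ does not change $\nu Q_1$, and only replaces $\nu Q_0$ by its injective hull over $A$. The kernel $\tau N$ is unchanged.

Finally, suppose that there is a non-zero map $\Omega N\to P$, and let $S_y$ be a simple submodule of its image. Then $y$ lies in both pieces and is not an output of $B$. Thus it is an output of the piece of $P$, over which $S_y$ is injective. This is impossible, as $P$ is indecomposable and not simple.
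\end{proof}

\begin{lemma}\label{lem:translation}
The following statements hold in any network.
\begin{enumerate}
\item Every non-projective member $Z$ is admissible. The map $Z\mapsto\Omega^{d-1}Z$ is a bijection onto the last terms of the inner and output rows of the pieces.
\item The translation $\tau_d$ is a bijection from the non-projective to the non-injective members. Every member has the form $\tau_d^kI$ with $I$ injective and $k\geq0$.
\item For each port $y$, there is a member $Z$ and $0<k<d$ with $S_y\cong\Omega^kZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each non-projective member starts an inner row or an input row. In the second case, let $s$ be the input and $e$ the output matched with it. We continue the row with the simple modules along the wire from $s$ to $e$, and then with the row of $e$. The resulting sequence has length
\[
\delta(s)+\big(d-\delta(e)-\delta(s)\big)+\big(\delta(e)-1\big)=d-1 .
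\]
In both cases we get a sequence $Z=Z_0,\dots,Z_{d-1}$. The two simple modules of a piece $\mathsf A$ form a run. By Lemmas~\ref{lem:runs} and~\ref{lem:local}, we thus have $Z_i\cong\Omega^iZ$ and $\Ext^1(Z_{i-1},P)=0$ for $0<i<d$ and all projective $A$-modules $P$. Each row and each wire is used exactly once. This proves (1), (3) and the first part of (2).

The only members that are neither projective nor injective are the copies of $X$ and $Y$. We have $Y=\tau_dN_{d-1}$, and $N_{d-1}$ is injective. Moreover $X=\tau_dZ$ where $Z$ starts an input row, so $Z$ is injective or a copy of $Y$. The second part of (2) follows.
\end{proof}

The proof of the next theorem follows the strategy of \cite[Theorem 1]{Vas19}, which concerns representation-directed algebras. Our quivers have oriented cycles, and we use the ports to replace directedness.

\begin{theorem}\label{thm:ct}
For any network, $\M$ is the unique $d$-cluster tilting subcategory of $\modd A$.
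\end{theorem}

\begin{proof}
The subcategory $\M$ contains the projective and the injective modules. It is functorially finite, since each vertex lies in the support of finitely many members.

By Lemma~\ref{lem:admissible}(3) and Lemma~\ref{lem:translation}(1) and (2), we have $\M^\perp={}^\perp\M$. Denote this subcategory by $\mathcal N$. A non-projective indecomposable module $N\in\mathcal N$ is admissible, and $\tau_dN\in\mathcal N$ by Lemma~\ref{lem:admissible}(3). As $\mathcal N$ contains the injective modules, Lemma~\ref{lem:translation}(2) gives $\M\subseteq\mathcal N$.

Let $\mathcal E$ be the set of indecomposable modules of $\mathcal N$ that are not in $\M$. Suppose that there exists $N\in\mathcal E$. Then $\tau_dN\in\mathcal E$. Indeed, otherwise $\tau_dN$ is a non-injective member, so $\tau_dN\cong\tau_dZ$ for a member $Z$, and $N\cong Z$ by Lemma~\ref{lem:admissible}(2).

We claim that no $\Omega^iN$ with $0\leq i<d$ is the simple module at a port. Otherwise $\Omega^iN\cong\Omega^kZ$ for a member $Z$ and some $0<k<d$, and we apply Lemma~\ref{lem:admissible}(1) and (2). If $i=k$, then $N\cong Z$. If $i<k$, then $N\cong\Omega^{k-i}Z$ and $\Ext^{k-i}(Z,N)\neq0$. If $i>k$, then $Z\cong\Omega^{i-k}N$ and $\Ext^{i-k}(N,Z)\neq0$. Each case contradicts $N\in\mathcal E$.

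By the claim and Lemma~\ref{lem:local}, all the modules $\Omega^i\tau_d^kN$ with $0\leq i<d$ and $k\geq0$ belong to the same piece $B$. Define the level of a non-zero $B$-module as the largest level in its support. Each syzygy lowers the level by at least one. Moreover $\tau_dN$ embeds in a sum of modules $I_y$ with $S_y$ in the top of $\Omega^dN$, and the level of $I_y$ exceeds that of $y$ by at most two. Thus $\tau_d$ lowers the level of each module of $\mathcal E$ by at least $d-2$. This cannot go on forever in the finite quiver $B$. Hence $\mathcal E$ is empty and $\M$ is $d$-cluster tilting.

Any $d$-cluster tilting subcategory $\M'$ contains the injective modules and is closed under $\tau_d$ by Lemma~\ref{lem:admissible}(3). Thus $\M\subseteq\M'\subseteq\M^\perp=\M$.
\end{proof}

\begin{proposition}\label{prop:repfinite}
If the network is finite, then $A$ is a representation-finite special biserial algebra with radical cube zero.
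\end{proposition}

\begin{proof}
Only representation-finiteness is not immediate from the definitions. By Lemma~\ref{lem:local}(1), it suffices to treat $\mathsf T$ and $\mathsf V$. Factoring out the socles of the indecomposable projective-injective modules removes only these modules. The quotient is a string algebra, so by \cite{BR} it suffices to show that it has no band.

The quotient has a single non-zero path of length two, namely $(d,2)\to(d-1,2)\to(d-1,1)$ or $4\to3\to2$. Only one arrow ends at the last vertex of this path, so no band contains it. A band would therefore alternate between direct and inverse arrows, and stay on two consecutive levels. This is impossible, since the graph induced on two consecutive levels is a disjoint union of paths.
\end{proof}

\section{Realization of lattices}\label{sec:realization}

In this section, $L$ is an algebraic lattice such that $C=C(L)$ is countable and non-empty.

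\subsection{The network of a lattice}

We construct a network, together with a \emph{label} $\lambda(y)\in C$ for each vertex $y$.

For each ordered pair $(p,q)\in C\times C$, we take a triangle $\mathsf T_{p,q}$ and a valve $\mathsf V_{p,q}$, labelled as follows.
\begin{itemize}
\item In $\mathsf T_{p,q}$, the vertices $(1,0),\dots,(d,0)$ have label $p\vee q$, and the others have label $p$.
\item In $\mathsf V_{p,q}$, the vertices $0,1,2,3,a,b,c,x$ have label $p\vee q$, and the others have label $q$.
\end{itemize}
We match the output $(d,0)$ of $\mathsf T_{p,q}$ with the input $a$ of $\mathsf V_{p,q}$, which is allowed because $1+3\leq d$. This wire is the \emph{bridge} of $(p,q)$, and its vertices have label $p\vee q$. All other inputs and outputs of the triangles and valves are called \emph{free}.

Now let $r\in C$. For each free input with label $r$, we take a fork and match one of its outputs with that input. For each free output with label $r$, we take a junction and match one of its inputs with that output. This gives at least two new pieces, each with one input and one output left. If there are finitely many of them, we arrange them in a cycle, matching the remaining output of each piece with the remaining input of the next.

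If there are infinitely many, we first divide them into finite non-empty groups $G_1,G_2,\dots$. For each ordered pair $(i,j)$ with $|i-j|=1$, we add a fork to $G_i$ and a junction to $G_j$, and we match an output of this fork with an input of this junction. We then arrange each group in a cycle as before.

These forks and junctions, with all wires attached to them, form the \emph{hub} of $r$. All its vertices have label $r$. Since $\delta=1$ on forks and junctions and $\delta\leq d-1$ everywhere, we have defined a network. We denote its bound quiver by $A_L$ and its $d$-cluster tilting subcategory by $\M_L$.

The label $\lambda(M)$ of a member $M$ is the join of the labels of the vertices in its top. These vertices all have the same label, except possibly for the module $N_{d-1}$ of $\mathsf T_{p,q}$, whose label is $p\vee q$.

\begin{example}
For $d=4$, the vertex $(4,0)$ of $\mathsf T_{p,q}$ is identified with the vertex $a$ of $\mathsf V_{p,q}$, and we have an exact sequence
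\[
0\to X\to N_3\to P_c\to P_3\to P_4\to I_h\to0 .
\]
The labels of its terms are $p$, $p\vee q$, $p\vee q$, $p\vee q$, $q$, $q$. This $4$-extension will force a $4$-torsion class that contains the modules with labels $p$ and $q$ to contain those with label $p\vee q$.
\end{example}

\begin{lemma}\label{lem:ext}
Let $Z$ be a member of $\M_L$, and consider the vertices $(1,0)$ and $(d,0)$ of $\mathsf T_{p,q}$.
\begin{enumerate}
\item We have $\Ext^{d-1}(Z,S_{1,0})\neq0$ if and only if $Z$ is the module $N_{d-1}$ of $\mathsf T_{p,q}$.
\item We have $\Ext^{d-1}(Z,S_{d,0})\neq0$ if and only if $Z$ is the module $I_h$ of $\mathsf V_{p,q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Ext^{d-1}(Z,S_y)\cong\Hom(\Omega^{d-1}Z,S_y)$. By Lemma~\ref{lem:translation}(1), we must find the inner and output rows whose last term has $S_y$ in its top. Such a top contains no input of its piece, so only the rows of $\mathsf T_{p,q}$ matter. For $y=(1,0)$ we find only the row that starts with $N_{d-1}$. For $y=(d,0)$ we find only the row $S_{d,0}$, which continues the row of $I_h$ through the bridge.
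\end{proof}

\subsection{From ideals to $d$-torsion classes}

For an ideal $\ida$ of $C$, let $\U_\ida$ be the additive hull of the members whose label lies in $\ida$.

\begin{proposition}\label{prop:istorsion}
The subcategory $\U_\ida$ is a $d$-torsion class of $\M_L$.
\end{proposition}

\begin{proof}
We write $t=t_{\U_\ida}$ and check the conditions of Lemma~\ref{lem:criterion} for a member $M$. They hold if $M\in\U_\ida$ or $tM=0$. Assume that $\lambda(M)\notin\ida$.

The subcategory $\U_\ida$ contains the $P_y$ with $\lambda(y)\in\ida$, and each of its objects is a quotient of a sum of them. Thus $tM$ is the submodule generated by the spaces $M_y$ with $\lambda(y)\in\ida$.

We have $\lambda(y)\leq\lambda(z)$ for every arrow $y\to z$, except possibly for the arrows $(1,0)\to(0,0)$. In $\mathsf T_{p,q}$, this arrow is non-zero on only two members, $P_{1,0}$ and $P_{1,1}$. All the vertices of $P_{1,1}$ have label at least $p=\lambda(P_{1,1})$. Hence, unless $M$ is a copy of $P_{1,0}$ or $N_{d-1}$, all the vertices of $M$ have label at least $\lambda(M)$, and $tM=0$.

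Let $M$ be the module $P_{1,0}$ or $N_{d-1}$ of $\mathsf T_{p,q}$, so that $p\vee q\notin\ida$. If $p\notin\ida$, then $tM=0$. If $p\in\ida$, then $q\notin\ida$, and
\[
tP_{1,0}=Y,\qquad P_{1,0}/Y=S_{1,0},\qquad tN_{d-1}=X,\qquad N_{d-1}/X=S_{d,0}.
\]
The modules $X$ and $Y$ have label $p$, so they lie in $\U_\ida$. The modules $N_{d-1}$ and $I_h$ of Lemma~\ref{lem:ext} have labels $p\vee q$ and $q$, so they do not. Therefore $\Ext^{d-1}(\U_\ida,M/tM)=0$.
\end{proof}

\subsection{From $d$-torsion classes to ideals}

We now fix a $d$-torsion class $\U$ of $\M_L$, and we show that it comes from an ideal.

\begin{lemma}\label{lem:propagation}
Let $f:U\to M$ be a non-zero map from an object of $\U$ to a member. Then $M\in\U$, unless $M$ is the larger module in one of the inclusions
\[
P_{e_i}\subset I_s,\quad Y\subset P_{1,0},\quad P_{i,0}\subset P_{i,1}\ (2\leq i<d),\quad P_{d,0}\subset N_{d-1},\quad X\subset N_{d-1},\quad P_w\subset I_{m-1}
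\]
and the image of $f$ lies in the smaller one.
\end{lemma}

\begin{proof}
If $M\notin\U$, then by Lemma~\ref{lem:criterion} the module $t_\U M$ is a proper submodule of $M$ that lies in $\M_L$ and contains the image of $f$. Its indecomposable summands are non-injective members. As they are not simple, they belong to the piece of $M$. Comparing the socles in Table~\ref{tab:members} with those of the other members shows that the proper inclusions between members are the displayed ones. In each of them the larger module has a simple socle, so $t_\U M$ is indecomposable.
\end{proof}

In particular, $\U$ contains every member that is a quotient of one of its objects. We write $M\Rightarrow M'$ if there is a non-zero map $M\to M'$ that is not one of the exceptions of Lemma~\ref{lem:propagation}. Then $M\in\U$ implies $M'\in\U$. We have $P_z\Rightarrow P_y$ for every arrow $y\to z$, apart from $(1,0)\to(0,0)$ and the arrows $(i,1)\to(i,0)$.

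We say that $\U$ \emph{reaches} a port $y$ if $S_y$ is a quotient of an object of $\U$. In this case $\U$ contains $P_z$ for every arrow $z\to y$, by Lemma~\ref{lem:propagation} applied to $S_y\subset P_z$.

In $\mathsf T_{p,q}$, the members $P_{1,0},\dots,P_{d,0},N_{d-1}$ form the \emph{rail} and have label $p\vee q$. The other members form the \emph{body} and have label $p$. In $\mathsf V_{p,q}$, the members $P_1,P_2,P_3,P_c,P_x,I_b,I_c$ form the \emph{front} and have label $p\vee q$. The other members form the \emph{back} and have label $q$.

\begin{lemma}\label{lem:flows}
The following statements hold in the pieces of $A_L$.
\begin{enumerate}
\item In an arrow, a fork or a junction: if $\U$ reaches an input, then it contains all the members and reaches all the outputs. If it contains a member, then it reaches an output.
\item In a triangle: if $\U$ reaches $\alpha$, then it contains the body. If it reaches an input or contains a member of the body, then it reaches $(d,d)$. If it contains a member of the rail, then it reaches $(d,0)$.
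\item In a valve: if $\U$ reaches $0$, then it contains the front and $P_4$. If it reaches $0$, $a$ or $b$, or contains a member of the front, then it reaches $x$. If it reaches $h$, then it contains the back. If it contains a member of the back, then it reaches $m$ or $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Reaching an input gives all the projective members, and the other members are quotients of sums of them. Every member has an output in its top.

(2) Reaching $\alpha$ or $\beta$ gives $P_{0,0}$, and reaching $(d,1)$ gives $P_{d,2}$. The modules $P_{0,0}$, $Y$ and $I_\alpha$ map onto the socle of $P_{1,1}$, so each of them implies $P_{1,1}$. Every vertex $(i,j)\neq(d,1)$ with $j\geq1$ lies on a directed path from $(d,d)$ to $(1,1)$, which gives
\[
P_{1,1}\Rightarrow\cdots\Rightarrow P_{i,j}\Rightarrow\cdots\Rightarrow P_{d,d}.
\]
Each member of the body is a quotient of one of its projective members. This proves the first statement. For the second, we also use $X\Rightarrow P_{d,2}$, $I_{d-1,1}\Rightarrow C_{d,3}$ and $C_{d,2}\Rightarrow C_{d,3}\Rightarrow\cdots\Rightarrow C_{d,d}$. Both $P_{d,d}$ and $C_{d,d}$ have top $S_{d,d}$. For the third, we have $P_{1,0}\Rightarrow\cdots\Rightarrow P_{d,0}$, and $S_{d,0}$ is a quotient of $P_{d,0}$ and of $N_{d-1}$.

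(3) Reaching $0$ or $b$ gives $P_1$, reaching $a$ gives $P_c$, and reaching $h$ gives $P_4$. We have
\[
P_1\Rightarrow P_2\Rightarrow\cdots\Rightarrow P_m,\qquad P_{m-1}\Rightarrow P_w,\qquad P_1\Rightarrow I_b\Rightarrow P_c\Rightarrow P_x,\qquad P_3\Rightarrow I_c,
\]
and also $P_4\Rightarrow I_2\Rightarrow P_6$, $P_4\Rightarrow I_h\Rightarrow P_6$ and $P_m\Rightarrow I_{m-1}$. The modules $P_x$ and $I_c$ have $S_x$ in their top, while $P_m$, $P_w$ and $I_{m-1}$ have $S_m$ or $S_w$ in their top. All the statements follow.
\end{proof}

We call $r\in C$ \emph{active} if $\U$ reaches a port on one of the cycles of the hub of $r$. By Lemma~\ref{lem:flows}(1), $\U$ then reaches all the ports on all these cycles, and all the free inputs with label $r$.

\begin{lemma}\label{lem:active}
Let $r\in C$.
\begin{enumerate}
\item If $\U$ contains a member with label $r$, then $r$ is active.
\item If $r$ is active, then $\U$ contains every member with label $r$ that is not in a rail or a bridge.
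\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma~\ref{lem:flows}, $\U$ reaches an output with label $r$. Following its wire, $\U$ reaches an input with label $r$ of a fork, a junction, a triangle or a valve. In the last two cases, Lemma~\ref{lem:flows} shows that $\U$ reaches a free output with label $r$, and hence an input of a junction of the hub of $r$. So in all cases $\U$ reaches all the outputs of a fork or a junction of this hub, and one of them is on a cycle.

(2) The inputs $\alpha$, $0$ and $h$ are free. By Lemma~\ref{lem:flows}, $\U$ thus contains every body, front and back with label $r$. In particular it reaches every free output with label $r$. By Lemma~\ref{lem:flows}(1), it contains all the members in the hub of $r$.
\end{proof}

\begin{proposition}\label{prop:converse}
The set $\ida$ of active elements is an ideal of $C$, and $\U=\U_\ida$.
\end{proposition}

\begin{proof}
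Let $r$ be active and let $q\leq r$ in $C$. The input $0$ of $\mathsf V_{r,q}$ has label $r$, so $\U$ reaches it. By Lemma~\ref{lem:flows}(3), $\U$ contains the module $P_4$ of this valve, which has label $q$. Thus $q$ is active.

Now let $p$ and $q$ be active. By Lemma~\ref{lem:active}(2), $\U$ contains the modules $X$ and $Y$ of $\mathsf T_{p,q}$ and the module $I_h$ of $\mathsf V_{p,q}$. Suppose that $N_{d-1}\notin\U$. Since $X$ is a maximal submodule of $N_{d-1}$, we get $t_\U N_{d-1}=X$. Lemma~\ref{lem:criterion} then gives $\Ext^{d-1}(I_h,S_{d,0})=0$, which contradicts Lemma~\ref{lem:ext}(2). Thus $N_{d-1}\in\U$, and $p\vee q$ is active by Lemma~\ref{lem:active}(1). This proves that $\ida$ is an ideal.

We keep $p$ and $q$ active. If $P_{1,0}\notin\U$, then in the same way $t_\U P_{1,0}=Y$ and $\Ext^{d-1}(N_{d-1},S_{1,0})=0$, which contradicts Lemma~\ref{lem:ext}(1). Thus $P_{1,0}\in\U$. It follows that $\U$ contains the rail of $\mathsf T_{p,q}$ and the members of the bridge of $(p,q)$.

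Since $\ida$ is an ideal, this applies whenever $p\vee q\in\ida$. Together with Lemma~\ref{lem:active}(2), we get $\U_\ida\subseteq\U$. The other inclusion is Lemma~\ref{lem:active}(1).
\end{proof}

\subsection{Main results}

\begin{theorem}\label{thm:iso}
We have $\dtors\,\M_L\cong L$.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:istorsion} and~\ref{prop:converse}, $\ida\mapsto\U_\ida$ is a surjection from the ideals of $C$ to $\dtors\,\M_L$. Every element of $C$ is the label of a member, so $\U_\ida\subseteq\U_{\ida'}$ if and only if $\ida\subseteq\ida'$. We conclude with Lemma~\ref{lem:ideals}.
\end{proof}

In the next two statements, the lattice with one element corresponds to the zero algebra.

\begin{theorem}\label{thm:finite}
Let $d\geq4$, let $\mathbb K$ be a field and let $L$ be a finite lattice. There is a finite-dimensional $\mathbb K$-algebra with a unique $d$-cluster tilting subcategory $\M$, such that $\dtors\,\M\cong L$. It can be chosen representation-finite and special biserial, with radical cube zero and with $O(d^2|L|^2)$ simple modules.
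\end{theorem}

\begin{proof}
Take $A_L$. Each pair $(p,q)$ contributes one triangle, one valve, at most ten forks and junctions, and a bounded number of wires of length less than $d$. This gives the bound. The rest follows from Theorem~\ref{thm:ct}, Proposition~\ref{prop:repfinite} and Theorem~\ref{thm:iso}.
\end{proof}

\begin{theorem}\label{thm:countable}
Let $d\geq4$. For a lattice $L$, the following conditions are equivalent.
\begin{enumerate}
\item There is a $d$-cluster tilting subcategory $\M$ of an abelian length category such that $\M$ has countably many indecomposable objects up to isomorphism and $\dtors\,\M\cong L$.
\item The lattice $L$ is algebraic and has countably many compact elements.
\end{enumerate}
\end{theorem}

\begin{proof}
Under (1), $\M$ has countably many objects up to isomorphism, and (2) follows from Proposition~\ref{prop:algebraic}. Under (2), we take $\M=\M_L$ and use Theorems~\ref{thm:ct} and~\ref{thm:iso}.
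\end{proof}

Taking $L=M_3$ in Theorem~\ref{thm:finite} answers \cite[Question 5.6]{Seg}.

\begin{corollary}
The lattice of higher torsion classes of a finite-dimensional algebra need not be join-semidistributive. More generally, for $d\geq 4$, any property shared by all finite lattices of $d$-torsion classes holds in all finite lattices.
\end{corollary}

\begin{example}
Let $L$ be the lattice of ideals of the countable atomless Boolean algebra. A completely join-irreducible element of an algebraic lattice is compact, and here each compact element other than $\hat0$ is the join of two smaller ones. By Theorem~\ref{thm:countable}, there is thus a non-trivial lattice of $d$-torsion classes without any completely join-irreducible element. In contrast, for ordinary torsion classes these elements correspond to the bricks \cite[Theorem 3.3]{DIRRT}.
\end{example}

\section{Open questions}\label{sec:open}

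Our construction needs $d\geq4$, since $\delta$ takes the value $3$ in the valve. We do not know whether this restriction reflects a real obstruction.

\begin{question}
Do Theorems~\ref{thm:finite} and~\ref{thm:countable} hold for $d=2$ and $d=3$?
\end{question}

Proposition~\ref{prop:algebraic} holds without any countability assumption. In our quivers each vertex meets finitely many arrows, so their connected components are necessarily countable.

\begin{question}
Is every algebraic lattice the lattice of $d$-torsion classes of a $d$-cluster tilting subcategory of an abelian length category?
\end{question}

The oriented cycles of the hubs are what makes many modules generate the same $d$-torsion class. Without cycles in $\M$, there is a chain of $d$-torsion classes that adds one indecomposable module at a time \cite{BJS}.

\begin{question}
Which finite lattices appear when $\M$ has no cycles, or when the algebra has global dimension at most $d$?
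\end{question}

\end{document}
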